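\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{\lfloor nt\rfloor}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvectors of the critical random Schr\"odinger operator]{A short proof of the shape theorem for eigenvectors of the critical random Schr\"odinger operator}
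\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n$ be the discrete Schr\"odinger operator on $\{1,\dots,n\}$ whose potential has independent centered entries of variance $\sigma^2/n$. Rifkind and Vir\'ag proved that the $\ell^2$ mass of a uniformly chosen eigenvector of $H_n$ converges in law to a density proportional to
\[
\exp\Big(\frac{\cZ_{\tau(t-U)}}{\sqrt2}-\frac{\tau|t-U|}{4}\Big),
\]
where $\cZ$ is a two-sided Brownian motion, $U$ is uniform on $[0,1]$, and $\tau$ depends on the eigenvalue. We give a short, self-contained proof that follows the eigenvalue equation at a single energy and uses no point process limit. It covers every potential allowed in the original theorem, including discrete ones.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the random tridiagonal matrix
\begin{equation}\label{e:H}
H_n=\begin{pmatrix}
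v_1&1&&\\
1&v_2&\ddots&\\
&\ddots&\ddots&1\\
&&1&v_n
\end{pmatrix},
\qquad v_\ell=\frac{\sigma\omega_\ell}{\sqrt n}.
\end{equation}
The $\omega_\ell$ are independent, $\E\omega_\ell=0$, $\E\omega_\ell^2=1$, and their squares are uniformly integrable:
\begin{equation}\label{e:ui}
\eta(b):=\sup_\ell\E\big[\omega_\ell^2\,\one_{|\omega_\ell|>b}\big]\to0\qquad\text{as }b\to\infty.
\end{equation}
The usual assumption $\sup_\ell\E|\omega_\ell|^3<\infty$ gives $\eta(b)=O(1/b)$, so it implies \eqref{e:ui}.

Without noise the eigenvectors are sine waves. For an i.i.d.\ potential whose variance stays fixed as $n$ grows, they are exponentially localized \citep{KS,CKM}. The scaling in \eqref{e:H} lies between these two behaviors, and \citet{KVV} found the limits of its transfer matrices and of its local eigenvalue process.

The eigenvectors of $H_n$ oscillate on the scale of the lattice, so \citet{RV} described their shape through their $\ell^2$ mass. Write $\cM[0,1]$ for the finite measures on $[0,1]$, with the topology of weak convergence. For $|E|<2$ put
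\[
\rho=\rho(E)=\frac1{\sqrt{1-E^2/4}},\qquad \tau=\tau(E)=(\sigma\rho(E))^2 .
\]
The arcsine law is the probability measure on $(-2,2)$ with density $\rho/2\pi$.

\begin{theorem}[Rifkind and Vir\'ag]\label{t:main}
Let $\mu$ be a uniformly chosen eigenvalue of $H_n$, with unit eigenvector $\psi^\mu$, and set $\psi^\mu(0)=0$. Take an arcsine variable $E$, a uniform variable $U$ on $[0,1]$, and a standard two-sided Brownian motion $\cZ$ with $\cZ_0=0$, all three independent. Put $S(t)=\exp(\cZ_t/\sqrt2-|t|/4)$. Then, in $\R\times\cM[0,1]$,
\[
\Big(\mu,\;n|\psi^\mu(\nt)|^2\,dt\Big)\Rightarrow
\bigg(E,\;\frac{S(\tau(E)(t-U))\,dt}{\int_0^1S(\tau(E)(s-U))\,ds}\bigg).
\]
\end{theorem}

The difficulty is that an eigenvalue depends on the potential, while the eigenvalue equation is easy to solve only at an energy that does not. We pass from one to the other by adding a uniform element of $(0,\eps)$ to the last diagonal entry of $H_n$. The sum over eigenvalues then becomes an integral over energies, and a second moment bound shows that the cost is $O(\sqrt\eps)$, \emph{uniformly in $n$}. The integrand involves only the solution at one energy, whose limit comes from the martingale central limit theorem. Finally, since we compare probability measures, a lower bound inside $(-2,2)$ is enough. The spectral edges and the density of states therefore need no separate treatment.

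Section \ref{s:transfer} sets up the recursion and states its limit at a fixed energy. Section \ref{s:random} makes the energy random, and Section \ref{s:main} proves Theorem \ref{t:main}. The two ingredients stated there without proof, Theorem \ref{t:clt} and Lemma \ref{l:boundary}, are proved in Sections \ref{s:clt} and \ref{s:boundary}.

\subsection*{Earlier work}

The proof of \citet{RV} starts from the family of stochastic differential equations of \citet{KVV}, coupled over a microscopic window of energies. It proves tightness of the transfer matrices as random analytic functions, deduces a limit for the local point process of eigenvalues and eigenvectors, and computes the intensity of that limit. It then averages over the window, using a moment bound on eigenvalue counts and the convergence of the density of states. \citet{Nakano} and \citet{Han} follow this route for decaying potentials, and \citet{DL} obtain the local limit and its intensity for white noise. We bypass the local limit and do not reprove it.

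The closest work in method is that of \citet{D19,D24}, who gives exact finite-volume formulas for the law of an eigenvector when the potential has a density. The first paper smears the boundary condition and removes the smearing at fixed $n$. The second changes variables from a diagonal entry to an eigenvalue, and proposes an interpretation of Theorem \ref{t:main} without deriving the scaling limit. This change of variables is classical spectral averaging \citep{SW,CL}, and we use it too. What we add is the error bound that lets $n\to\infty$ be taken before $\eps\to0$, together with the short passage to the limit that this makes possible.

Three other ingredients are borrowed, although we prove each of them. The variable $\zeta_\ell$ below is the standard modified Pr\"ufer variable \citep[see][]{KLS}. Its limit, Theorem \ref{t:clt}, is under a third moment bound the one-energy case of the limit in \citet{KVV}. The change of measure in Lemma \ref{l:tilt} is due to \citet{RV}.

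\section{Transfer Recursion}\label{s:transfer}

For $E\in\R$ let $u=u^E$ solve
\begin{equation}\label{e:rec}
u_0=0,\qquad u_1=1,\qquad u_{\ell+1}=(E-v_\ell)u_\ell-u_{\ell-1}\quad(1\le\ell\le n).
\end{equation}
Two consecutive terms never both vanish. Write $\norm u^2=\sum_{\ell=1}^nu_\ell^2$ and
\[
\nu_n^E(dt)=\frac{n\,u_{\nt}^2}{\norm u^2}\,dt\in\cM[0,1].
\]
If $\mu$ is an eigenvalue then $\psi^\mu=\pm u^\mu/\norm{u^\mu}$, so the pair in Theorem \ref{t:main} is $(\mu,\nu_n^\mu)$.

For $|E|<2$ write $E=2\cos k$ with $0<k<\pi$, and $z=e^{ik}$. Then $\rho=1/\sin k$, and $E$ has the arcsine law exactly when $k$ is uniform. Define
\[
\zeta_\ell=u_{\ell+1}-\bar z u_\ell\ne0 .
\]
Since $E=z+\bar z$, the recursion \eqref{e:rec} gives
\begin{equation}\label{e:zeta}
\zeta_0=1,\qquad \zeta_\ell=z\zeta_{\ell-1}-v_\ell u_\ell,\qquad
u_\ell=\rho\im\zeta_\ell=\rho\im(z\zeta_{\ell-1}).
\end{equation}
So $\zeta_\ell$ is a small perturbation of the rotation $z^\ell$. With the rotation removed, it converges.

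\begin{theorem}\label{t:clt}
Fix $0<|E|<2$. Let $B,B'$ be independent standard Brownian motions and
\[
R_t=\sqrt{\tau/2}\,B_t+\tau t/4 .
\]
Then, in the Skorokhod space of complex functions on $[0,1]$,
\[
Q_n(t):=z^{-\nt}\zeta_{\nt}\;\Rightarrow\;Q(t):=\exp\big(R_t/2+i\sqrt{3\tau/8}\,B'_t\big).
\]
\end{theorem}

The proof is in Section \ref{s:clt}.

\section{Limits at a Random Energy}\label{s:random}

Besides the shape $\nu_n^E$, we keep track of a weight and of the final phase,
\[
W_n=\frac{2\norm u^2}{n\rho^2|\zeta_n|^2},\qquad \theta_n=\arg\zeta_n\in\R/\pi\Z .
\]
The limiting shape and weight are
\[
\nu(dt)=\frac{e^{R_t}\,dt}{\int_0^1e^{R_s}\,ds},\qquad W=\int_0^1e^{R_s-R_1}\,ds ,
\]
and they depend on $E$ through $\tau$.

\begin{prop}\label{p:random}
Let $E$ have the arcsine law, independently of the potential and of $B$. Then
\[
(E,\nu_n^E,W_n,\theta_n)\Rightarrow(E,\nu,W,\Theta),
\]
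where $\Theta$ is uniform on $\R/\pi\Z$ and independent of $(E,\nu,W)$.
\end{prop}

Weighting by $W$ turns $\nu$ into the shape in Theorem \ref{t:main}.

\begin{lemma}\label{l:tilt}
Fix $|E|<2$, and let $\nu^*$ be the probability measure on $[0,1]$ with density proportional to $S(\tau(t-U))$. For every measurable $h\ge0$ on $\cM[0,1]$ we have $\E[W h(\nu)]=\E h(\nu^*)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:random}]
First fix $0<|E|<2$. By Theorem \ref{t:clt} and the Skorokhod representation theorem, we may suppose that $Q_n\to Q$ uniformly, almost surely. By \eqref{e:zeta},
\[
2\rho^{-2}u_{\nt}^2=|Q_n(t)|^2-\re\big(z^{2\nt}Q_n(t)^2\big).
\]
As $z^2\ne1$, the integral of $z^{2\nt}$ over any interval is $O(1/n)$. Approximating by step functions, we see that the last term integrates to $o(1)$ against any continuous function. Hence $2\rho^{-2}u_{\nt}^2\,dt\to e^{R_t}dt$ weakly. Also $\norm u^2/n=\int_0^1u_{\nt}^2\,dt+u_n^2/n$, and $u_n$ stays bounded. With $\phi_n=\arg Q_n(1)$ and $\phi=\arg Q(1)$ in $\R/\pi\Z$, we conclude that
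\begin{equation}\label{e:fixed}
(\nu_n^E,W_n,\phi_n)\Rightarrow(\nu,W,\phi)\qquad\text{for each fixed }0<|E|<2 .
\end{equation}

Now let $k$ be uniform on $(0,\pi)$, and note that $\theta_n=nk+\phi_n$. Take $j\in\Z$ and a bounded continuous function $h$. By \eqref{e:fixed}, the uniformly bounded functions
\[
g_n(k)=\E\big[h(E,\nu_n^E,W_n)\,e^{2ij\phi_n}\,\big|\,k\big]
\]
converge to a limit $g(k)$ for every $k\ne\pi/2$. By dominated convergence,
\[
\E\big[h(E,\nu_n^E,W_n)\,e^{2ij\theta_n}\big]=\frac1\pi\int_0^\pi e^{2ijnk}g(k)\,dk+o(1).
\]
For $j=0$ this tends to $\E h(E,\nu,W)$. For $j\neq0$ it tends to $0$ by the Riemann--Lebesgue lemma. The case $j=0$ gives tightness, since the circle is compact, and these test functions identify every subsequential limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tilt}]
By Fubini's theorem, $\E[Wh(\nu)]=\int_0^1\E[e^{R_s-R_1}h(\nu)]\,ds$. The factor
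\[
e^{R_s-R_1}=\exp\big(-\sqrt{\tau/2}\,(B_1-B_s)-\tau(1-s)/4\big)
\]
is the Cameron--Martin density that gives $B$ the drift $-\sqrt{\tau/2}$ on $[s,1]$. Under the weighted law, $R$ therefore has drift $\tau/4$ before time $s$ and $-\tau/4$ after it. So the process $t\mapsto R_t-R_s$ has the law of $t\mapsto\log S(\tau(t-s))$. Subtracting the constant $R_s$ from $R$ does not change $\nu$, and integrating over $s$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We metrize $\cM[0,1]$ by the bounded Lipschitz distance
\[
d(\alpha,\beta)=\sup\Big\{\Big|\int g\,d\alpha-\int g\,d\beta\Big|:\ |g|\le1,\ \operatorname{Lip}(g)\le1\Big\},
\]
and give $\R\times\cM[0,1]$ the sum metric. A \emph{test function} is a bounded Lipschitz function $F\ge0$ on this product that vanishes when the first coordinate lies outside some compact interval $I\subset(-2,2)$.

The next lemma replaces the eigenvalue by an independent energy. It is proved in Section \ref{s:boundary}.

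\begin{lemma}\label{l:boundary}
For $\eps>0$ let $A_\eps=\{E\in\R:\ u_n\ne0,\ 0<u_{n+1}/u_n<\eps\}$. For every test function $F$ there is a constant $C$, independent of $n$ and $\eps$, such that
\[
\bigg|\,\E F(\mu,\nu_n^\mu)-\frac1{n\eps}\,\E\int_{A_\eps}F(E,\nu_n^E)\,\frac{\norm u^2}{u_n^2}\,dE\,\bigg|\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a test function $F$. From $\zeta_n=(u_{n+1}-u_n\cos k)+iu_n\sin k$ we read off
\[
\frac{u_{n+1}}{u_n}=\cos k+\sin k\cot\theta_n,\qquad
\frac{\norm u^2}{n\,u_n^2}=\frac{W_n}{2\sin^2\theta_n}.
\]
Since $|dE|=2\sin k\,dk$, Lemma \ref{l:boundary} gives
\begin{equation}\label{e:lower}
\E F(\mu,\nu_n^\mu)\ge\E\big[F(E,\nu_n^E)\,W_n\,q(k,\theta_n)\big]-C\sqrt\eps .
\end{equation}
On the right, $k$ is uniform on $(0,\pi)$ and independent of the potential, and
\[
q(k,\theta)=\frac{\pi\sin k}{\eps\sin^2\theta}\,\one\{0<\cos k+\sin k\cot\theta<\eps\},\qquad q(k,0)=0 .
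\]
The function $q$ is nonnegative and lower semicontinuous. The substitution $s=\cos k+\sin k\cot\theta$ shows that $\frac1\pi\int_0^\pi q(k,\theta)\,d\theta=1$ for every $k$. Proposition \ref{p:random}, Fatou's lemma for weak convergence, and Lemma \ref{l:tilt} now give
\begin{align*}
\liminf_{n\to\infty}\E\big[F(E,\nu_n^E)W_n\,q(k,\theta_n)\big]
&\ge\E\big[F(E,\nu)W q(k,\Theta)\big]\\
&=\E\big[F(E,\nu)W\big]=\E F(E,\nu^*).
\end{align*}
We insert this in \eqref{e:lower} and let $\eps\to0$ to get
\[
\liminf_{n\to\infty}\E F(\mu,\nu_n^\mu)\ge\E F(E,\nu^*).
\]

Finally, let $O\subset\R\times\cM[0,1]$ be open, and let $O'$ be the part of $O$ with first coordinate in $(-2,2)$. The test functions $\min\{1,(j\operatorname{dist}(\cdot,(O')^c)-1)^+\}$ increase to $\one_{O'}$ as $j\to\infty$. Since $|E|<2$ almost surely,
\[
\liminf_{n\to\infty}\Prob\big((\mu,\nu_n^\mu)\in O\big)\ge\Prob\big((E,\nu^*)\in O'\big)=\Prob\big((E,\nu^*)\in O\big).
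\]
By the portmanteau theorem, $(\mu,\nu_n^\mu)\Rightarrow(E,\nu^*)$.
\end{proof}

\section{Invariance Principle}\label{s:clt}

We use the martingale functional central limit theorem in the following form \citep[Theorem 7.1.4]{EK}. For each $n$ let $(X_{n,\ell})_{\ell\le n}$ be martingale differences in $\R^2$. Suppose that $\E\max_\ell|X_{n,\ell}|\to0$, and that $\sum_{\ell\le nt}X_{n,\ell}X_{n,\ell}^{\mathsf T}\to t\Sigma$ in probability for each $t\in[0,1]$, where $\Sigma$ is deterministic. Then $\sum_{\ell\le nt}X_{n,\ell}$ converges in law, as a process, to Brownian motion with covariance matrix $\Sigma$.

\begin{proof}[Proof of Theorem \ref{t:clt}]
By \eqref{e:zeta} we have $\zeta_\ell=z\zeta_{\ell-1}(1+\xi_\ell)$, where
\[
\xi_\ell=\frac{i\rho v_\ell}{2}(1-\gamma_\ell),\qquad
\gamma_\ell=\frac{\overline{z\zeta_{\ell-1}}}{z\zeta_{\ell-1}} .
\]
Thus $Q_n(t)=\prod_{\ell\le nt}(1+\xi_\ell)$. The number $\gamma_\ell$ has modulus one and is determined by $v_1,\dots,v_{\ell-1}$. So the $\xi_\ell$ are martingale differences with $|\xi_\ell|\le\rho|v_\ell|$. For every $b$ we have $\E\max_\ell|\xi_\ell|^2\le\tau(b^2/n+\eta(b))$, so this expectation tends to $0$.

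We claim that, uniformly in $t\in[0,1]$ and in probability,
\begin{equation}\label{e:avg}
\frac1n\sum_{\ell\le nt}\omega_\ell^2\gamma_\ell^{\,j}\to t\,\one_{j=0}\qquad(j=0,1,2).
\end{equation}
Split $\omega_\ell^2$ according to whether $|\omega_\ell|\le b$, center both parts, and apply Doob's $L^2$ inequality to the bounded part. This gives
\[
\E\max_{m\le n}\Big|\frac1n\sum_{\ell\le m}(\omega_\ell^2-1)\gamma_\ell^{\,j}\Big|\le\frac{2b^2}{\sqrt n}+2\eta(b),
\]
so we may replace $\omega_\ell^2$ by $1$ in \eqref{e:avg}. That settles $j=0$. Next,
\[
\gamma_{\ell+1}=\bar z^2\gamma_\ell\,\frac{1+\bar\xi_\ell}{1+\xi_\ell},\qquad
\Big|\frac{1+\bar\xi_\ell}{1+\xi_\ell}-1\Big|\le4|\xi_\ell| ,
\]
where the inequality is checked separately for $|\xi_\ell|\le1/2$ and $|\xi_\ell|>1/2$. For $j=1,2$ it follows that $|\gamma_{\ell+1}^{\,j}-\bar z^{2j}\gamma_\ell^{\,j}|\le8|\xi_\ell|$. Summing over $\ell\le m$, we get
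\[
|1-\bar z^{2j}|\,\Big|\sum_{\ell\le m}\gamma_\ell^{\,j}\Big|\le2+8\rho\sum_{\ell\le n}|v_\ell| .
\]
The right side has mean $O(\sqrt n)$, and $z^{2j}\ne1$ because $0<|E|<2$. This proves \eqref{e:avg}.

Now $\xi_\ell^2=-\frac{\tau}{4n}\omega_\ell^2(1-\gamma_\ell)^2$ and $|\xi_\ell|^2=\frac{\tau}{2n}\omega_\ell^2(1-\re\gamma_\ell)$. By \eqref{e:avg},
\[
\sum_{\ell\le nt}\xi_\ell^2\to-\frac{\tau t}4,\qquad\sum_{\ell\le nt}|\xi_\ell|^2\to\frac{\tau t}2,
\]
uniformly in $t$ and in probability. The central limit theorem therefore applies to $(\re\xi_\ell,\im\xi_\ell)$ with $\Sigma=\operatorname{diag}(\tau/8,3\tau/8)$. On the event $\max_\ell|\xi_\ell|\le1/2$, whose probability tends to one,
\[
\sum_{\ell\le nt}\log(1+\xi_\ell)=\sum_{\ell\le nt}\xi_\ell-\frac12\sum_{\ell\le nt}\xi_\ell^2
+O\Big(\max_\ell|\xi_\ell|\sum_{\ell\le n}|\xi_\ell|^2\Big).
\]
This converges in law to $\sqrt{\tau/8}\,B_t+i\sqrt{3\tau/8}\,B'_t+\tau t/8$, whose exponential is $Q(t)$.
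\end{proof}

\section{Boundary Perturbation Estimate}\label{s:boundary}

The proof of Lemma \ref{l:boundary} has two parts. The first is deterministic and bounds the error by a derivative in the energy. The second estimates that derivative by variation of parameters, in the spirit of the eigenvalue spacing bound of \citet{LS}.

\begin{proof}[Proof of Lemma \ref{l:boundary}]
Put $f(E)=F(E,\nu_n^E)$, and let $\psi=u/\norm u\in\R^n$, a smooth function of $E$. By the Cauchy--Schwarz inequality,
\[
d(\nu_n^E,\nu_n^{E'})\le\sum_{\ell=1}^n\big|\psi^E(\ell)^2-\psi^{E'}(\ell)^2\big|\le2\norm{\psi^E-\psi^{E'}} .
\]
Also $\norm{\partial_E\psi}\le\norm{\partial_Eu}/\norm u$, because $\partial_E\psi$ is the component of $\partial_Eu/\norm u$ orthogonal to $u$. So $f$ is Lipschitz, and almost everywhere
\begin{equation}\label{e:fprime}
|f'(E)|\le\operatorname{Lip}(F)\Big(1+2\,\frac{\norm{\partial_Eu}}{\norm u}\Big)\one_I(E).
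\end{equation}

\smallskip\noindent\emph{Averaging over the boundary condition.}
Let $H_n^s$ be $H_n$ with $s$ added to its last diagonal entry. By the first $n-1$ rows, an eigenvector of $H_n^s$ with eigenvalue $E$ is a multiple of $u^E$. The last row then says that $u_{n+1}=su_n$, which forces $u_n\neq0$. Hence the eigenvalues $\mu_1(s)<\dots<\mu_n(s)$ of $H_n^s$ are simple, and they are exactly the energies at which $u_{n+1}/u_n=s$. They are smooth in $s$, and first order perturbation theory gives
\[
\mu_j'(s)=\frac{u_n^2}{\norm u^2}\bigg|_{E=\mu_j(s)}>0 .
\]
An energy determines $s$, and then $j$. So the intervals $J_j=(\mu_j(0),\mu_j(\eps))$ are disjoint, and their union is $A_\eps$. Their total length is
\[
|A_\eps|=\tr H_n^\eps-\tr H_n=\eps ,
\]
which is a form of Boole's identity. For $0<s<\eps$ we have $|f(\mu_j(0))-f(\mu_j(s))|\le\int_{J_j}|f'|$. Average this over $s$, substitute $E=\mu_j(s)$, and sum over $j$:
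\begin{equation}\label{e:det}
\bigg|\sum_{j=1}^nf(\mu_j(0))-\frac1\eps\int_{A_\eps}f(E)\,\frac{\norm u^2}{u_n^2}\,dE\bigg|
\le\int_{A_\eps}|f'|\le\sqrt\eps\,\Big(\int_I|f'|^2\Big)^{1/2}.
\end{equation}

\smallskip\noindent\emph{The derivative in the energy.}
Fix $E\in I$. In \eqref{e:zeta}, $v_\ell$ is centered and independent of $(\zeta_{\ell-1},u_\ell)$, and $|u_\ell|\le\rho|\zeta_{\ell-1}|$. Therefore
\[
\E|\zeta_\ell|^2=\E|\zeta_{\ell-1}|^2+\frac{\sigma^2}n\,\E u_\ell^2\le\Big(1+\frac\tau n\Big)\E|\zeta_{\ell-1}|^2 ,
\]
and so $\E u_\ell^2\le\rho^2e^\tau$ for all $\ell\le n$.

Let $(G_{\ell,j})_{\ell\ge j}$ solve the recursion in \eqref{e:rec} with $G_{j,j}=0$ and $G_{j+1,j}=1$. This is the solution $u$ for the shifted potential $v_{j+1},v_{j+2},\dots$, so $\E G_{\ell,j}^2\le\rho^2e^\tau$ as well. Differentiating \eqref{e:rec} shows that $\partial_Eu$ satisfies the same recursion with the source term $u_\ell$ and zero initial data. Hence
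\[
\partial_Eu_\ell=\sum_{1\le j<\ell}G_{\ell,j}u_j ,
\]
and by the Cauchy--Schwarz inequality
\[
\E\,\frac{\norm{\partial_Eu}^2}{\norm u^2}\le\sum_{1\le j<\ell\le n}\E G_{\ell,j}^2\le n^2\rho^2e^\tau .
\]
Since $\rho$ and $\tau$ are bounded on $I$, \eqref{e:fprime} gives $\E\int_I|f'|^2\le C^2n^2$, with $C$ depending only on $F$ and $\sigma$. Dividing \eqref{e:det} by $n$ and taking expectations proves the lemma.
\end{proof}

\end{document}
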